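\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\sv{\langle\sigma v\rangle}
\def\Be{B_{\rm eff}}
\def\GeV{{\rm GeV}}
\def\artanh{\mathop{\rm artanh}\nolimits}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 2cm
\begin{center}
{\Large \bf Relic Abundances after Late-Time Entropy \\[2mm]
Production with Proven Error Bounds}
\end{center}
\vskip 3cm
\begin{abstract}
Stable particles emitted in the late decay of a massive field partly
annihilate. Their surviving abundance has been obtained either numerically
or from estimates containing adjustable constants. We express it by two
integrals with no such constant, and prove explicit two-sided error bounds
for expansion histories with $0\le P\le\rho/3$. When the decaying field
dominates the universe and the gravity of the relics is negligible, the
abundance follows from the annihilation parameter $\lambda$ by inverting an
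incomplete gamma function. The error is below 10\% for all $\lambda\ge10$ and
below 0.1\% for all $\lambda\ge10^4$. We also derive the first two terms of
the error, which are of order $(\ln\lambda)^{-3}$ and $(\ln\lambda)^{-4}$,
and apply the results to neutralinos.
\end{abstract}
\end{titlepage}

Long-lived massive scalars, such as the moduli of string theory, can dominate
the universe until shortly before nucleosynthesis \cite{moduli}. Their decay
dilutes whatever was present earlier, but it also emits superparticles. If
$R$-parity is conserved these typically end as neutralinos, which may
overclose the universe \cite{MYY,KMY} or, if they annihilate strongly enough,
supply the dark matter \cite{MR}. To decide between the two outcomes one has
to know how many of them escape annihilation.

The first estimates treated the decay as instantaneous \cite{MYY,KMY}. Nagano
and Yamaguchi \cite{NY} kept the exponential decay law and integrated the
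coupled equations numerically. They fitted the surviving fraction by
$1.52\,\lambda^{-0.919}$, where $\lambda$ is the parameter defined below, and
quoted an accuracy of 15\% for $10<\lambda<10^8$. Later numerical studies
have refined the particle physics and the thermodynamics \cite{numerical}.
Analytically, one can expand in the cross section and resum \cite{DIK}. For
strong annihilation, the best formulas we know follow the quasi-static
balance between decay and annihilation \cite{CEHK} and terminate it by hand.
Kane {\it et al.}\ \cite{KKNZ} found in this way a logarithmic dependence on
the cross section, and fixed a constant of order unity by comparison with the
numerical solution. Hoskinson {\it et al.}\ \cite{HSS}, for a decaying
particle which does not dominate, obtained the square root of a logarithm
whose argument contains two such constants. In the related problem of thermal
freeze-out, constants of this kind have been removed by matched asymptotic
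expansions \cite{BS,MPU}. Closest to our method is the work of Morrison,
Patel and Ulbricht \cite{MPU}, who used Langer's approximation by a Bessel
function of the variable called $\xi$ below, and carried the matching through
next-to-leading order. To our knowledge none of these works bounds the error
at a finite value of the cross section.

In this paper we shall prove such bounds. They show that a freeze-out
condition with no free constant is accurate to third order in
$H/\Gamma_\phi$, whatever the details of the expansion. We will then turn the
condition into a closed formula, which replaces the fit of Ref.~\cite{NY} and
has no upper limit on $\lambda$, and compute two further orders. The Bessel
approximation, with the Euler constant it brings, is that of Ref.~\cite{MPU},
and the leading logarithm is that of Refs.~\cite{KKNZ,HSS}. What we add are
the inequalities, the closed formula and the higher orders. The proofs
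combine the Liouville transformation \cite{Olver} with the variable phase
method of scattering theory \cite{Calogero} and Sturm's comparison theorem.
No differential equation is integrated numerically.

Let a field $\phi$ of mass $m_\phi$ and width $\Gamma_\phi$ decay into a pair
of stable particles $\chi$ with branching ratio $B$, and otherwise into
radiation. As in Ref.~\cite{NY}, we assume that the $\chi$ lose their kinetic
energy quickly, neglect their thermal production, and put
$\Be=2Bm_\chi/m_\phi\le1$. With $M$ the reduced Planck mass and
$x=\Gamma_\phi t$, we normalize the scale factor $a$ and define $r$ and $y$ by
\begin{equation}
 (\rho_\phi,\ \rho_R,\ \rho_\chi)=3M^2\Gamma_\phi^2
 \left(\frac{e^{-x}}{a^3},\ \frac{r}{a^4},\ \frac{\Be\,y}{a^3}\right).
\end{equation}
The Friedmann and Boltzmann equations of Ref.~\cite{NY} then read
\begin{gather}
 (aa')^2=a\,(e^{-x}+\Be y)+r ,\qquad
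 r'=a\left[(1-\Be)e^{-x}+\Be Ay^2\right], \label{eq:friedmann}\\
 y'=S-Ay^2 , \label{eq:riccati}
\end{gather}
where a prime is $d/dx$ and
\begin{equation}
 S=e^{-x},\qquad A=\frac{\lambda}{a^3},\qquad
 \lambda=\frac{6M^2B\,\Gamma_\phi\sv}{m_\phi}.
\end{equation}
In the notation of that paper $y=F_\chi/\Be$ and
$\lambda=\Be x_H^2f_{\chi0}^{-1}$. We want the surviving fraction
$y_\infty=y(\infty)$. The cross section $\sv$ is constant unless we say
otherwise. It is convenient to define $\epsilon$ and $\omega$ by
\begin{equation}
 3\epsilon=-A'/A ,\qquad (1/\epsilon)'=\tfrac32(1+\omega). \label{eq:eps}
\end{equation}
For constant $\sv$ they are $\epsilon=H/\Gamma_\phi$ and $\omega=P/\rho$,
where $P$ and $\rho$ are the total pressure and energy density.

We first describe the background after a long period of $\phi$ domination. By
the $\phi$-dominated solution we mean the one which starts at $x=0$ with
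$r=y=0$ and $a\simeq(3x/2)^{2/3}$. Since $\omega\ge0$, it has
$\epsilon\le2/(3x)$, so $g\equiv a^2/(3x/2)^{4/3}$ decreases from $g(0)=1$.
The energy fraction $\Omega_\phi=e^{-x}/(a^3\epsilon^2)$ is therefore at least
$e^{-x}$. As $3\omega\le1-\Omega_\phi$, we obtain
\begin{equation}
 3\omega\epsilon\le\frac{2(1-e^{-x})}{3x}<1 . \label{eq:omeps}
\end{equation}
Differentiating the Friedmann equation gives $(a^2)''=(e^{-x}+\Be y)/a$, and
two integrations give
\begin{equation}
 g(x)=\int_0^1 d\mu(p)\,\frac{e^{-px}+\Be\,y(px)}{\sqrt{g(px)}},\qquad
 d\mu=\tfrac94(1-p)\,p^{-2/3}dp . \label{eq:g}
\end{equation}
Here $\mu$ is a probability measure with first two moments $1/7$ and $2/35$.

Now neglect the gravity of $\chi$, that is, set $\Be=0$ in
Eq.~(\ref{eq:friedmann}) at fixed $\lambda$. The background then has no
parameter, and we can define the pure numbers
\begin{equation}
 c=\int_0^\infty\frac{e^{-x}}{a}dx,\qquad
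 c\,x_0=\int_0^\infty\frac{x\,e^{-x}}{a}dx,\qquad
 C=(2c)^{3/4}e^{x_0/2-\gamma},
\end{equation}
where $\gamma$ is Euler's constant. We have
$a^2=c(x-x_0)+\int_x^\infty(t-x)e^{-t}a(t)^{-1}dt$. Hence for $x>x_0$
\begin{equation}
 \bar a^2\le a^2\le\bar a^2\left(1+e^{-x}/\bar a^3\right),\qquad
 (a^2)'\le c,\qquad \bar a^2\equiv c\,(x-x_0). \label{eq:abar}
\end{equation}
A bar will always refer to the pure radiation background $\bar a$.

The constants can be enclosed by iterating Eq.~(\ref{eq:g}). From $g\le1$ and
Jensen's inequality, $g\ge e^{-x/7}$. Inserting this again,
$g\le\int e^{-13px/14}d\mu\le1-\frac{13}{98}x+\frac{169}{6860}x^2$. With
$g^{-1/2}\ge1+(1-g)/2$ this gives
\begin{equation}
 1+0.0663\,x-0.0124\,x^2\le g^{-1/2}\le e^{x/14}.
\end{equation}
Integrating against $(3x/2)^{-2/3}e^{-x}$ and $x(3x/2)^{-2/3}e^{-x}$, we find
\begin{equation}
 2.078<c<2.096,\qquad 0.715<c\,x_0<0.753,\qquad 1.94<C<1.97 .
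 \label{eq:constants}
\end{equation}
Each further iteration at least halves the largest error of $\ln g$ on any
interval $[0,x]$. The final value $r=c^2/4$ agrees with the coefficient 1.09
of Scherrer and Turner \cite{ST}.

We can now state our results for $y_\infty$. Define
\begin{equation}
 \xi(x)=\int_x^\infty\!\sqrt{SA}\,dx',\qquad
 \tau(x)=\int_x^\infty\! A\,dx',\qquad
 \eta(x)=\frac{3\epsilon\,\xi}{2\sqrt{SA}} ,
\end{equation}
and fix the freeze-out time $x_f$ by
\begin{equation}
 \xi(x_f)=\xi_f\equiv2e^{-\gamma}=1.1229\ldots \label{eq:rule}
\end{equation}
The first result holds for a general expansion history, which need not obey
Eq.~(\ref{eq:friedmann}). Suppose that $\epsilon>0$ and $0\le\omega\le1/3$
from some time $x_i<x_f$ on, that $3\omega\epsilon\le1$ between $x_i$ and
$x_f$, and that $\eta_f\equiv\eta(x_f)\le1$. Then, for any $y(x_i)\ge0$,
\begin{equation}
 -\frac{\eta_f^3}{6}-\Delta_i\ \le\ \ln\left[y_\infty\,\tau(x_f)\right]\ \le\
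 \frac{\eta_f^3}{4}+\Delta_i ,\qquad
 \Delta_i\equiv4\artanh e^{-2\xi(x_i)} . \label{eq:R1}
\end{equation}
We shall see that $\eta<3\epsilon$, so the error is of third order in
$H/\Gamma_\phi$. The condition $3\omega\epsilon\le1$ is automatic once
$H\le\Gamma_\phi$. The field $\phi$ need not dominate, and the number of
relativistic species may change. By Eq.~(\ref{eq:omeps}), the conditions on
$\omega$ hold for the $\phi$-dominated solution with any $\Be$, and in that
case $\Delta_i=0$.

The second result is explicit. On the background $\bar a$,
Eq.~(\ref{eq:rule}) is solved by $\bar x=x_0+2L$. Writing
$\bar y=1/\bar\tau(\bar x)$, $\bar\eta=\bar\eta(\bar x)$ and
$\Gamma(\frac14,L)=\int_L^\infty t^{-3/4}e^{-t}dt$, we have
\begin{equation}
 \Gamma\!\left(\tfrac14,L\right)=\frac{C}{\sqrt\lambda},\qquad
 \bar y=\frac{(2c)^{3/2}}{4}\,\frac{\sqrt L}{\lambda},\qquad
 \bar\eta=\tfrac34L^{-1/4}e^L\,\Gamma\!\left(\tfrac14,L\right).
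 \label{eq:closed}
\end{equation}
For the $\phi$-dominated solution with the gravity of $\chi$ neglected, and
for every $\lambda\ge10$,
\begin{equation}
 -\frac{\bar\eta}{(4L+6)^2}-5e^{-4\sqrt\lambda}\ \le\
 \ln\frac{y_\infty}{\bar y}\ \le\
 \frac{\bar\eta^3}{16}+\frac{0.43}{\lambda}. \label{eq:R2}
\end{equation}

The third result gives the error itself. As $\lambda\to\infty$ we have
$L=\frac12\ln\lambda-\frac34\ln\ln\lambda+O(1)$. The $\phi$-dominated solution
of the full equations satisfies, uniformly in $0\le\Be\le1$,
\begin{equation}
 \ln\frac{y_\infty}{\bar y}=-\frac{\zeta(3)}{32L^3}
 +\frac{25\zeta(3)+9\zeta(4)}{128L^4}+\tilde O(L^{-5}). \label{eq:R3}
\end{equation}
Here $\tilde O(u)$ means $O(u)$ times a fixed power of $\ln(1/u)$.

We begin the proofs with two properties of Eq.~(\ref{eq:riccati}), valid for
any positive $S$ and $A$ which are integrable at infinity. First, the
solution decreases when $A$ is increased. If $A$ is increased by at most a
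factor $k>1$, then $y/k$ is a subsolution of the new equation, so $y$ drops
by at most that factor. Second, the initial value is forgotten. For two
positive solutions with $d=\ln(y_1/y_2)>0$,
\begin{equation}
 d'=-(y_1-y_2)\left(\frac{S}{y_1y_2}+A\right)\le-4\sqrt{SA}\,\sinh\frac d2 .
\end{equation}
Thus $[\ln\tanh(d/4)]'\le-2\sqrt{SA}$. Any two solutions which are
non-negative at $x_i$ therefore satisfy
\begin{equation}
 |\ln y_1(\infty)-\ln y_2(\infty)|\le\Delta_i , \label{eq:forget}
\end{equation}
which is an instance of Birkhoff's contraction principle \cite{Birkhoff}.

Suppose for the moment that $\xi$ and $\tau$ both diverge at the initial
time. We take $\theta=-\ln\xi$, which runs over the real line, as the time
variable, and denote $d/d\theta$ by a dot. By Eq.~(\ref{eq:forget}), the
final value of a solution started at $\theta_0$ has a limit as
$\theta_0\to-\infty$ which is independent of the starting values. This limit
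is $y_\infty$. Define $X(\theta)<\theta$ and the number $\delta$ by
\begin{equation}
 \tau(X)=\tau(\theta)+\frac1{y(\theta)},\qquad
 X(\infty)=\theta_f+\delta,\qquad \theta_f=-\ln\xi_f .
\end{equation}
Then $y_\infty=1/\tau(\theta_f+\delta)$ exactly, and we have to bound
$\delta$. Put
\begin{equation}
 \psi=(-\dot\tau)^{-1/2},\qquad U=\ddot\psi/\psi,\qquad
 G(\theta,X)=\psi(\theta)\psi(X)\left[\tau(X)-\tau(\theta)\right].
\end{equation}
As a function of $\theta$, $G$ solves $\ddot G=UG$ with $G=0$ and $\dot G=1$
at $\theta=X$. From $(\tau+1/y)'=-S/y^2$ and $SA\,\dot x^2=\xi^2$ we obtain
\begin{equation}
 \dot X=\xi^2\,G(\theta,X)^2 . \label{eq:X}
\end{equation}
The whole dependence on $S$ and $A$ is now in the single function $U$.

We claim that, for constants $0<\nu<1$, $0<\kappa\le\frac12$, $q_+\ge0$ and
$0\le q_-<1$,
\begin{align}
 U\le\nu^2+q_+\xi^2\ \hbox{ everywhere}\quad&\Longrightarrow\quad
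 \delta\le\Psi(\nu)+\tfrac12\ln(1+q_+), \label{eq:up}\\
 U\ge-\kappa^2-q_-\xi^2\ \hbox{ everywhere}\quad&\Longrightarrow\quad
 \delta\ge-0.401\,\kappa^2+\tfrac12\ln(1-q_-), \label{eq:low}
\end{align}
where
\begin{equation}
\begin{split}
 \Psi(\nu)&=\frac1{2\nu}\ln\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}-\gamma
 =\sum_{k\ge1}\frac{\zeta(2k+1)}{2k+1}\,\nu^{2k}\\
 &\le\nu^2\left(0.401+\frac{0.208\,\nu^2}{1-\nu^2}\right).
\end{split}\label{eq:Psi}
\end{equation}
To prove this, let $\tilde U$ be either comparison function and let
$\tilde G$ be the corresponding $G$. The equation
$\ddot w=(\tilde U+\xi^2)w$ is solved by $w=K_\nu(z)$ with
$z=\sqrt{1+q_+}\,\xi$ in the first case, and by $w=K_{i\kappa}(z)$ with
$z=\sqrt{1-q_-}\,\xi$ in the second. For $\theta$ earlier than any zero of
$w$, take the solution of $\ddot h=\tilde Uh$ which is tangent to $w$ at
$\theta$, and let $\tilde X(\theta)$ be its nearest zero to the left.

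This zero exists. In the first case $w-h$ is positive and convex, so it grows
without bound to the left while $w\to0$. In the second case Sturm's theorem
gives a zero with
\begin{equation}
 \tilde X(\theta)\ge\theta-\pi/\kappa . \label{eq:sturm}
\end{equation}
Now differentiate $\dot w/w=\partial_\theta\ln\tilde G(\theta,\tilde X)$ and
use the Wronskian identity
$\partial_X\partial_\theta\ln\tilde G=\tilde G^{-2}$. The result is
Eq.~(\ref{eq:X}) for $\tilde X$ and $\tilde G$. Sturm's theorem gives
$G\le\tilde G$ at $(\theta,\tilde X)$ in the first case and $G\ge\tilde G>0$
in the second. So $\tilde X$ is a supersolution, respectively a subsolution,
of Eq.~(\ref{eq:X}). We start $X$ from $\tilde X(\theta_0)$, and let
$\theta_0\to-\infty$ at the end.

In the first case $\tilde U\ge\nu^2$ implies
$\dot w/w\ge\nu\coth[\nu(\theta-\tilde X)]$. Since
$\dot w\pm\nu w=zK_{1\pm\nu}(z)$, this gives
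\begin{equation}
 X\le\tilde X\le\theta-\frac1{2\nu}\ln\frac{K_{1+\nu}(z)}{K_{1-\nu}(z)} .
\end{equation}
As $z\to0$ the right-hand side tends to
$\theta_f+\Psi(\nu)+\frac12\ln(1+q_+)$, which proves Eq.~(\ref{eq:up}).

In the second case let $z_1$ be the largest zero of $K_{i\kappa}$. Because
$X$ increases, Eq.~(\ref{eq:sturm}) gives
\begin{equation}
 \delta\ge\ln(\xi_f/z_1)-\pi/\kappa+\tfrac12\ln(1-q_-). \label{eq:z1}
\end{equation}
We have $z_1<\kappa$, since $w$ is convex and increasing in $\theta$ while
$z\ge\kappa$. By the power series of $I_{i\kappa}$, the function
$K_{i\kappa}=-\pi\,{\rm Im}\,I_{i\kappa}/\sinh\pi\kappa$ is a positive
multiple of $\sin\Phi$, where
\begin{equation}
 \Phi=\kappa\ln\frac{\xi_f}{z}
 +\sum_{n\ge1}\left(\frac\kappa n-\arctan\frac\kappa n\right)
 -\arg\sum_{n\ge0}\frac{(z^2/4)^n}{n!\,(1+i\kappa)_n}.
\end{equation}
The first sum lies between 0 and $\zeta(3)\kappa^3/3$. For
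$z\le\kappa\le\frac12$ the last term is at most
$\arcsin(I_0(z)-1)\le z^2/3$ in modulus. Hence $\Phi>0$ in this range, and
$\Phi(z_1)\ge\pi$. This gives first $\kappa\ln(\xi_f/z_1)>3$, so that
$z_1^2/3<10^{-4}\kappa^3$, and then
$\kappa\ln(\xi_f/z_1)\ge\pi-0.401\kappa^3$. With Eq.~(\ref{eq:z1}), this
proves Eq.~(\ref{eq:low}).

Next we bound $U$ for exponential decay, assuming only $\epsilon>0$ and
$0\le\omega\le1/3$. Let $\ell=\xi/(2\sqrt{SA})$, so that $\eta=3\epsilon\ell$,
$\dot x=2\ell$ and $-\dot\tau=2A\ell$. As $A$ decreases, $\ell<1$. From the
definitions,
\begin{equation}
 \dot\ell=\ell\,(\ell+\eta-1),\qquad
 \dot\eta=\eta\,(\ell-1-\omega\eta),\qquad
 \left(\ln\frac\eta\xi\right)'=\frac{1-3\omega\epsilon}{2}.
 \label{eq:flow}
\end{equation}
In particular $\eta$ decreases with time. It also follows that
$\dot\psi/\psi=(1+\eta-\ell)/2$, and therefore
\begin{equation}
 4U=1-(1+6\epsilon)\,\ell^2+(1-2\omega)\,\eta^2 . \label{eq:U}
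\end{equation}

To estimate $\ell$, take a bounded decreasing function $f(\epsilon)$. Then
\begin{equation}
 \left[2\sqrt{SA}\,(f-\ell)\right]'=\sqrt{SA}\;{\cal R},\qquad
 {\cal R}=1-(1+3\epsilon)f-3(1+\omega)\,\epsilon^2\frac{df}{d\epsilon}.
\end{equation}
The bracket vanishes at infinity. So ${\cal R}\ge0$ implies $\ell\ge f$, and
${\cal R}\le0$ implies $\ell\le f$. Moreover ${\cal R}$ increases with
$\omega$. For $f=(1+6\epsilon+\epsilon^2)^{-1/2}$ and $\omega=0$ we find
${\cal R}=1-(1+9\epsilon+10\epsilon^2)f^3$. This is non-negative, because no
coefficient of $(1+9\epsilon+10\epsilon^2)^2$ exceeds the corresponding one
of $(1+6\epsilon+\epsilon^2)^3$. For $f=N/Q$, with
$N=1+19\epsilon+32\epsilon^2$ and $Q=1+22\epsilon+77\epsilon^2$, and
$\omega=1/3$, we find ${\cal R}=-7392\,\epsilon^5/Q^2$. Thus
\begin{equation}
 (1+6\epsilon+\epsilon^2)^{-1/2}\le\ell\le N/Q . \label{eq:ell}
\end{equation}

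The left inequality, inserted in Eq.~(\ref{eq:U}), gives
\begin{equation}
 U\le\left(\frac5{18}-\frac\omega2\right)\eta^2 . \label{eq:Uup}
\end{equation}
In the other direction, $4U\ge1-(1+6\epsilon-3\epsilon^2)\ell^2$. If the
factor multiplying $\ell^2$ is negative, then $U>0$. Otherwise the right
inequality gives $U\ge-3\epsilon^2Z/Q^2$, with
$Z=1+22\epsilon+93\epsilon^2+208\epsilon^3-256\epsilon^4$. Now
\begin{equation}
 Q^2-(1+6\epsilon)^2Z=10\epsilon+245\epsilon^2+1272\epsilon^3
 +341\epsilon^4-4416\epsilon^5+9216\epsilon^6
\end{equation}
is positive: the negative term is outweighed by the cubic one for
$\epsilon\le\frac12$ and by the last one for $\epsilon\ge\frac12$. Hence
\begin{equation}
 U\ge-V,\qquad V\equiv\frac{3\epsilon^2}{(1+6\epsilon)^2}<\frac1{12}.
\end{equation}

The function $V$ varies slowly. We have
$0\le-\dot V/V\le8\epsilon N/[(1+6\epsilon)Q]\le\frac34$, the last step again
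by comparing coefficients. With $\kappa^2=V(x_f)$ it follows that
\begin{equation}
 V\le\kappa^2\max\left[1,(\xi/\xi_f)^{3/4}\right]
 \le\kappa^2\left(1+\frac{3\xi^2}{16\,\xi_f^2}\right).
\end{equation}
Equation (\ref{eq:low}) now gives
\begin{equation}
 \delta\ge-0.48\,\kappa^2,\qquad e^{-\delta}-1\le\kappa^2/2 .
 \label{eq:deltalow}
\end{equation}
To convert $\delta$ into an abundance, we integrate
$(A/\epsilon)'=-\frac32(1-\omega)A$ from $x$ to infinity, where $A/\epsilon$
vanishes. This gives $A/\epsilon\le\frac32\tau$, and $A/\epsilon=\tau$ for
pure radiation. Hence
\begin{equation}
 -\dot\tau/\tau\le\eta\ \hbox{ in general},\qquad
 -\dot\tau/\tau=\tfrac23\eta\ \hbox{ if }\omega\equiv\tfrac13 .
 \label{eq:slope}
\end{equation}

We are ready to prove Eq.~(\ref{eq:R1}). If $\xi(x_i)$ is finite, continue
$A$ to earlier times with $\omega=0$, keeping $A$ and $\epsilon$ continuous.
Then $A$ reaches a double pole at a finite time, where $\xi$ and $\tau$
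diverge. By Eq.~(\ref{eq:forget}), passing to the continued problem changes
$\ln y_\infty$ by at most $\Delta_i$. By Eq.~(\ref{eq:flow}),
$\eta\le\eta_f\,\xi/\xi_f$ before $x_f$ and $\eta\le\eta_f$ after it. In view
of Eq.~(\ref{eq:Uup}) we may use Eq.~(\ref{eq:up}) with
$\nu^2=\frac5{18}\eta_f^2\le\frac5{18}$ and $q_+=\nu^2/\xi_f^2$:
\begin{equation}
 \delta\le(0.401+0.080+0.397)\,\nu^2<\eta_f^2/4 .
\end{equation}
If $\delta\ge0$, Eq.~(\ref{eq:slope}) gives
$0\le\ln[y_\infty\tau(x_f)]\le\eta_f\delta\le\eta_f^3/4$. If $\delta<0$, it
gives
\begin{equation}
 0\ge\ln[y_\infty\tau(x_f)]\ge-\eta_f\,(e^{-\delta}-1)\ge-\eta_f\kappa^2/2 ,
\end{equation}
and $\kappa^2\le\eta_f^2/3$ by Eq.~(\ref{eq:ell}). This establishes
Eq.~(\ref{eq:R1}).

We turn to Eq.~(\ref{eq:R2}). The power series of the incomplete gamma
function gives $\Gamma(\frac14,0.43)=0.6348\ldots$, which exceeds
$C/\sqrt{10}$. At $\bar x$ we have
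$\bar\ell=\int_0^\infty e^{-t}(1+t/L)^{-3/4}dt$, which increases with $L$,
while $\bar\eta$ decreases. So for $\lambda\ge10$
\begin{equation}
 L>0.43,\qquad \bar\ell>0.518,\qquad \bar\eta<0.904 . \label{eq:edge}
\end{equation}

For the lower bound we replace $A$ by the larger $\bar A$ from a time just
after $x_0$, which can only lower $y_\infty$. As
$\bar\xi(x_0)=\xi_f\Gamma(\frac14)\sqrt\lambda/C>2\sqrt\lambda$, we may take
$\Delta_i\le5e^{-4\sqrt\lambda}$. Equation (\ref{eq:deltalow}) holds with
$\kappa^2=3/(4L+6)^2$. A negative $\delta$ shifts $x$ by less than 0.08, so
on the relevant interval $\bar\epsilon=1/[2(x-x_0)]<1$ and $\eta/\xi$
increases. Equation (\ref{eq:slope}) then bounds the loss in $\ln y_\infty$
by $\frac23\bar\eta\,\kappa^2/2=\bar\eta/(4L+6)^2$, as claimed.

For the upper bound we work on the true background, where
$\omega=(1-\Omega_\phi)/3$ and $\Omega_\phi\eta^2=9\xi^2/(4\lambda)$.
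Equation (\ref{eq:Uup}) becomes $U\le\eta^2/9+3\xi^2/(8\lambda)$. By
Eq.~(\ref{eq:abar}), neither $\xi$ nor
$\eta/\xi=3e^{x/2}(a^2)'/(4\sqrt{\lambda a})$ exceeds its barred value. Since
$\eta$ decreases and $\eta/\xi$ increases, comparison at $\bar x$ shows that
$\eta^2\le\bar\eta^2(1+\xi^2/\xi_f^2)$ at all times. Equation (\ref{eq:up}),
with $\nu=\bar\eta/3$ and $q_+=\nu^2/\xi_f^2+3/(8\lambda)$, gives
\begin{equation}
 \delta\le\delta_+\equiv\frac{0.824}{9}\,\bar\eta^2+\frac{3}{16\lambda}.
\end{equation}
Define $x_+>\bar x$ by $\bar\xi(x_+)=\xi_fe^{-\delta_+}$. From
$\xi\le\bar\xi$ and Eq.~(\ref{eq:slope}),
\begin{equation}
 1/y_\infty\ge\tau(x_+),\qquad
 \bar\tau(x_+)\ge e^{-2\bar\eta\delta_+/3}/\bar y .
\end{equation}

It remains to compare $\tau$ with $\bar\tau$. Put $W=e^{-x}/\bar a^3$ and
$b=x-x_0$. By Eq.~(\ref{eq:abar}), $A\ge\bar A\,(1-\frac32W)$. We use
$\bar\tau=2b\bar A$ and the inequality
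$\int_0^\infty e^{-t}(1+t/b)^{-3}dt\le b/(b+2)$ (Eq.~5.1.19 of
Ref.~\cite{AS}). For $x\ge\bar x$ they give
\begin{equation}
 1-\frac{\tau}{\bar\tau}\le\frac{3W}{4(b+2)}\le\frac{3W(\bar x)}{8(1+L)}
 <\frac{0.309}{\lambda},
\end{equation}
where we used $W(\bar x)=\xi_f^2/(4\lambda\bar\ell^2)$ and
Eq.~(\ref{eq:edge}). Altogether
$\ln(y_\infty/\bar y)\le\frac23\bar\eta\delta_+-\ln(1-0.309/\lambda)$, which
is less than $\bar\eta^3/16+0.43/\lambda$. This establishes
Eq.~(\ref{eq:R2}).

For Eq.~(\ref{eq:R3}) we need the value of $\delta$ to first order in $U$.
Let $S$ and $A$ again be general, and suppose that $|U|\le u\ll1$ on the whole
range $\xi\le6\ln(1/u)$. We claim that, up to a relative error $O(u^4)$,
$y_\infty=1/\tau(\theta_f+\delta)$ with
\begin{equation}
 \delta=\int{\cal K}\,U\,d\theta+\tilde O(u^2),\qquad
 {\cal K}(\theta)=K_0(e^{-\theta})^2-\left[\max(\theta-\theta_f,0)\right]^2,
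 \label{eq:first}
\end{equation}
the integral being taken over that range.

For $U=0$, Eq.~(\ref{eq:X}) is solved by $X_0=\theta-D_0$ with
$D_0=K_0(\xi)/[\xi K_1(\xi)]$, and $X_0(\infty)=\theta_f$. We start $X$ from
$X_0$ at $\xi=2\ln(1/u)$, which by Eq.~(\ref{eq:forget}) costs $O(u^4)$ in
$\ln y_\infty$. Up to $\theta=2\ln(1/u)$ the distance $D=\theta-X$ is
$O(\ln(1/u))$, because $X$ increases. After that time $X$ and $X_0$ change
only by $\tilde O(u^4)$, because $G\le\sinh(\sqrt uD)/\sqrt u$. Before it,
one iteration of $\ddot G=UG$ gives
\begin{equation}
 G^2-D^2=2D\int_X^\theta(\theta-t)(t-X)\,U(t)\,dt+\tilde O(u^2).
 \label{eq:G2}
\end{equation}
The difference $\Delta=X-X_0$ obeys
$\dot\Delta=-\xi^2(D+D_0)\Delta+\xi^2(G^2-D^2)$. The first term is a damping,
so $\Delta=\tilde O(u)$, and we may replace $X,D$ by $X_0,D_0$ on the right of
Eq.~(\ref{eq:G2}). The function $\Pi=[\xi K_1(\xi)]^2$ increases to 1 and
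satisfies $\dot\Pi=2\xi^2D_0\Pi$. Therefore
\begin{align}
 \frac{d}{d\theta}(\Pi\Delta)&=\Pi\,\xi^2\left(\Delta^2+G^2-D^2\right),\\
 \frac{d}{d\theta}\left[\Pi\,(t-X_0)^2\right]
 &=-2\,\Pi\,\xi^2D_0\,(\theta-t)(t-X_0).
\end{align}
We integrate the first identity and exchange the integrals over $\theta$ and
$t$. At fixed $t$, $\theta$ runs from $t$ until $X_0=t$, or to infinity if
$t>\theta_f$. By the second identity this integral equals ${\cal K}(t)$. The
parts cut off at the two ends contribute $\tilde O(u^4)$. This proves
Eq.~(\ref{eq:first}).

The moments of ${\cal K}$ follow from the standard integral
$\int_0^\infty K_0^2\,\xi^{2p-1}d\xi=2^{2p-3}\Gamma(p)^4/\Gamma(2p)$:
\begin{equation}
\begin{split}
 \int{\cal K}\,e^{-2p(\theta-\theta_f)}d\theta
 &=\frac1{4p^3}\left[\frac{e^{2\gamma p}\,\Gamma(1+p)^4}{\Gamma(1+2p)}-1\right]\\
 &=\frac{\zeta(3)}3-\frac{3\zeta(4)}4\,p+O(p^2).
\end{split}
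\end{equation}
Thus $\int{\cal K}\,d\theta=\zeta(3)/3$ and
$\int(\theta-\theta_f){\cal K}\,d\theta=3\zeta(4)/8$. On the background
$\bar a$ we have
$\ell=1-3\epsilon+21\epsilon^2-231\epsilon^3+O(\epsilon^4)$, so that
$U=-3\epsilon^2+66\epsilon^3+O(\epsilon^4)$. Expanding around $\bar x$, where
$\epsilon=1/(4L)$,
\begin{equation}
 U=-\frac3{16L^2}+\frac{33}{32L^3}+\frac{3(\theta-\theta_f)}{8L^3}
 +O\!\left(\frac{1+(\theta-\theta_f)^2}{L^4}\right).
\end{equation}
Equation (\ref{eq:first}) with $u=L^{-2}$ gives
\begin{equation}
 \delta=-\frac{\zeta(3)}{16L^2}+\frac{22\zeta(3)+9\zeta(4)}{64L^3}
 +\tilde O(L^{-4}).
\end{equation}
Multiplying by $-\dot\tau/\tau=\frac1{2L}-\frac3{8L^2}+O(L^{-3})$, we obtain
Eq.~(\ref{eq:R3}) on this background.

The true background changes the result only by terms exponentially small in
$L$. For $\Be=0$, take $x_i=L$. Then $\xi(x_i)$ is of order $e^{L/2}$, and
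$A/\bar A=1+O(e^{-L})$ for $x\ge x_i$. The assertion follows from the two
properties of Eq.~(\ref{eq:riccati}) noted at the outset.

For $\Be>0$, note that $y$ decreases whenever $y>\sqrt{S/A}$. Since
$a^3\le9x^2/4$, this gives $y\le3/(e\sqrt\lambda)$. Let $g_0$ be the solution
of Eq.~(\ref{eq:g}) for $\Be=0$, and let $J$ be the maximum of $|\ln(g/g_0)|$
on $[0,x]$. As $g_0$ decreases, Eq.~(\ref{eq:g}) gives
\begin{equation}
 J\le\frac J2+\frac{3\Be}{e\sqrt\lambda}\,g_0(x)^{-3/2},\qquad
 g_0^{-3/2}=O(1+\sqrt x).
\end{equation}
So up to $x=\sqrt\lambda$ the gravity of $\chi$ changes $A$, and hence $y$, by
a relative amount $O(\lambda^{-1/4})$. Afterwards the source adds at most
$e^{-\sqrt\lambda}$ to $y$. Annihilation adds $\tau(\sqrt\lambda)$ to $1/y$,
and this is $O(\lambda^{3/4})$ on both backgrounds, because convexity gives
$a^2\ge x\,a(1)^2$. The relative change of $y_\infty$ is thus
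$O(\lambda^{-1/4}\sqrt L)$, and the proof of Eq.~(\ref{eq:R3}) is complete.

Let us see how these results relate to the earlier estimates. The table below
evaluates Eqs.~(\ref{eq:closed}) and (\ref{eq:R2}) at the central values
$c=2.087$ and $C=1.955$. The width of the enclosures (\ref{eq:constants})
leaves about 1\% of uncertainty in the column $\lambda\bar y$. The last
column is $\lambda y_\infty$ according to the fit of Ref.~\cite{NY}.
\begin{center}
\begin{tabular}{c|c|c|cc|c}
$\lambda$ & $L$ & $\lambda\bar y$ &
\multicolumn{2}{c|}{bounds on $\ln(y_\infty/\bar y)$} & fit \\ \hline
$10$   & 0.444 & 1.42 & $-1.5\times10^{-2}$ & $8.7\times10^{-2}$ & 1.83\\
$10^2$ & 1.16  & 2.29 & $-4.0\times10^{-3}$ & $1.0\times10^{-2}$ & 2.21\\
$10^4$ & 2.94  & 3.66 & $-6.8\times10^{-4}$ & $6.4\times10^{-4}$ & 3.21\\
$10^6$ & 4.92  & 4.73 & $-2.1\times10^{-4}$ & $1.6\times10^{-4}$ & 4.65\\
$10^8$ & 6.99  & 5.64 & $-8.5\times10^{-5}$ & $5.9\times10^{-5}$ & 6.76
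\end{tabular}
\end{center}
Both bounds shrink monotonically as $\lambda$ grows. The abundance is not a
power of $\lambda$: the local exponent is
$-d\ln\bar y/d\ln\lambda=1-\bar\eta/3$, which rises from 0.70 to 0.97 across
the table. Its average there is 0.914, and this accounts for the fitted value
0.919. At the two ends the fit lies more than 15\% above our result. It was
made at $\Be=0.1$, where the gravity of $\chi$ matters for small $\lambda$.
Also, $\tau$ falls only as $x^{-1/2}$, so an integration stopped at finite $x$
overestimates $y_\infty$. These two effects may explain the excess.

We next express the result through the entropy density $s$. Take the number
$g_*$ of relativistic degrees of freedom to be constant, and define the reheat
temperature by $\pi^2g_*T_R^4/30=3M^2\Gamma_\phi^2$. Then
$\rho_\chi/s=\frac34\Be T_R\,y/r^{3/4}$. With $y=\bar y$ and $r=c^2/4$ the
prefactor $c^{3/2}$ cancels, leaving
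\begin{equation}
 \frac{\rho_\chi}{s}=\left(\frac{45}{2\pi^2g_*}\right)^{1/2}
 \frac{m_\chi\sqrt L}{\sv MT_R}. \label{eq:rhos}
\end{equation}
Using $\rho_{\rm cr}/s=3.64\times10^{-9}h^2\,\GeV$ today, this is
\begin{equation}
 \Omega_\chi h^2=0.52\,\sqrt L\;\frac{m_\chi}{100\,\GeV}\;
 \frac{10^{-6}\,\GeV^{-2}}{\sv}\;\frac{10\,{\rm MeV}}{T_R}
 \left(\frac{10.75}{g_*}\right)^{1/2}. \label{eq:omega}
\end{equation}
The error of Eq.~(\ref{eq:rhos}) is bounded by Eq.~(\ref{eq:R2}). Using
$C=1.955$ for the exact constant adds at most about 0.1\% at $\lambda=10^4$.
Equation (\ref{eq:rhos}) is the familiar estimate $n_\chi=H/\sv$, evaluated at
the temperature $T_R/(2\sqrt L)$ in place of $T_R$. The abundance is larger by
the factor $2\sqrt L$, which is 3.4 at $\lambda=10^4$ and 5.3 at
$\lambda=10^8$.

The annihilation of neutralinos often depends on their velocity. Equation
(\ref{eq:R1}) allows for this as long as $\epsilon$ and $\omega$, defined from
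$A$ by Eq.~(\ref{eq:eps}), satisfy its hypotheses, and Eq.~(\ref{eq:first})
needs only that $U$ be small. Consider pure $P$-wave annihilation in kinetic
equilibrium, $\sv\propto T$, with $\lambda$ evaluated at $T_R$ and the gravity
of $\chi$ neglected. Up to exponentially small terms
$T=T_R/\sqrt{2(x-x_0)}$ at late times, so that $\omega=0$ and
$\epsilon=2/[3(x-x_0)]$. Then
$\ell=1-3\epsilon+18\epsilon^2-162\epsilon^3+O(\epsilon^4)$ and
$U=27\epsilon^3+O(\epsilon^4)$. The steps which led to Eq.~(\ref{eq:R3}) now
give
\begin{equation}
 y_\infty=(2c)^{3/2}\,\frac{L}{\lambda}
 \left[1+\frac{\zeta(3)}{3L^4}+O(L^{-5})\right],\qquad
 \int_L^\infty\frac{e^{-t}}{t}\,dt=C\sqrt{\frac2\lambda}.
\end{equation}

Ordinary thermal freeze-out is covered as well. There $x=m_\chi/T$,
$y=n_\chi/s$, $S=Ay_{\rm eq}^2$, and $A\propto x^{-2-n}$ for $\sv\propto T^n$.
Since $\dot x$ has an asymptotic series $1+O(1/x)$ which may be
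differentiated, $U=n(n+2)/(4x^2)+O(x^{-3})$. With $x_f$ fixed by
Eq.~(\ref{eq:rule}), Eq.~(\ref{eq:first}) yields
\begin{equation}
 y_\infty\,\tau(x_f)=1+\frac{\zeta(3)\,n(n+1)(n+2)}{12\,x_f^3}+O(x_f^{-4}).
\end{equation}
The correction comes from terms of order $x_f^{-2}$, which are dropped in the
next-to-leading matching of Ref.~\cite{MPU}.

We close with the implication for the overproduction of neutralinos. Suppose
only that $\sigma v\le\Sigma$ at all velocities. The average over the actual
momentum distribution is then at most $\Sigma$, whether or not kinetic
equilibrium holds. Since $y$ decreases with $A$, the lower bound in
Eq.~(\ref{eq:R2}) applies with $\Sigma$ in place of $\sv$. As an example take
the ceiling $\Sigma=10^{-2}/m_\chi^2$ adopted in Ref.~\cite{NY}, with
$T_R=10$ MeV, $g_*=10.75$, $m_\phi=100$ TeV and $B=\frac12$. At $m_\chi=50$
GeV we have $\lambda=3.2\times10^4$ and $L=3.4$, and Eq.~(\ref{eq:omega})
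already gives the observed value $\Omega h^2=0.12$ \cite{Planck}. Every
heavier neutralino is overproduced, whereas $n_\chi=H/\sv$ at $T_R$ would
allow masses up to 77 GeV.

The ceiling used in this example fails near resonances and under Sommerfeld
enhancement, and we have not determined the momentum distribution needed in
those cases. Our error bounds concern the solution of the integrated
Boltzmann equation, not the approximations behind that equation. The
constants in Eq.~(\ref{eq:R2}) further assume $\lambda\ge10$, constant $g_*$
and negligible gravity of $\chi$. When either of the last two assumptions
fails, for instance across the QCD transition, Eq.~(\ref{eq:R1}) should be
used with the actual scale factor.

\end{document}
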